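\documentclass[twocolumn,aps,prb]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Recognizing \emph{Interstellar}'s Wormhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
James, von Tunzelmann, Franklin and Thorne computed what a camera sees near the three-parameter ``Dneg'' wormhole of the movie \emph{Interstellar}. We prove converse results in which the unknown wormhole is allowed to have no symmetry. (i) Among all static wormholes that coincide with the Dneg wormhole outside a bounded region and produce its pictures, the Dneg wormhole is the unique one of least electrical capacitance. The pictures and one number therefore determine the topology and the optical metric. (ii) The cylindrical throat is determined by the crossing time of a flash and by the pictures' expansion to third order about the center of the mouth, provided that thin radial beams do not become too elliptical inside it. For the movie's throat the allowed axis ratio is $\sqrt3$, and the result comes with an explicit stability estimate. (iii) Some such proviso is necessary. Once axis ratios slightly above $1+\sqrt2$ are allowed, there are asymmetric throats that imitate a long cylinder through third order for every camera.
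\end{abstract}

\maketitle

\section{Introduction}

\subsection{The context and purposes of this paper}

The wormhole in \emph{Interstellar} is a cylinder with spherical cross sections, joined to two flaring exteriors. James, von Tunzelmann, Franklin and Thorne\cite{James} constructed the ray-tracing map from a camera's sky to its two celestial spheres. They then showed by examples how the wormhole's three parameters affect the pictures.

That work goes from a spherical geometry to its pictures. Here we go in the opposite direction. Suppose that a wormhole looks exactly like theirs. Must it be theirs, or could it be lopsided inside, or hide cavities and handles that the light avoids?

We have two purposes: (i) to extend the map, near the center of the mouth, to wormholes with no symmetry; and (ii) to identify measurements, all made from outside, that force such a wormhole to be the one in the movie.

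\subsection{The status of the inverse problem}

Work on wormhole images has mostly treated the forward problem, recently for arbitrary spherical throat profiles.\cite{Ishkaeva} The closest results on the inverse problem are these:

\begin{itemize}
\item If spherical symmetry is assumed, Abel inversion of the deflection angle recovers a region in which rays turn around. The method goes back to Herglotz, Wiechert and Zoeppritz,\cite{Herglotz} and was recently formulated for lensing by Ghosh and Debnath.\cite{Ghosh} A region that rays merely cross is determined only up to a rearrangement of its layers.\cite{Gerver}

\item Without symmetry, Stefanov, Uhlmann and Vasy\cite{SUV} recover a region foliated by strictly convex surfaces from the \emph{lens data}, that is, the exit points, exit directions and lengths of rays. Their hypothesis fails in a cylindrical throat, where every cross section is filled with trapped circular rays.

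\item With trapped rays, Croke and Herreros\cite{CH} proved that the two-dimensional flat cylinder is determined by its complete lens data, and Croke\cite{Croke} proved a corresponding result for flat solid tori. These geometries have no conjugate points. A three-dimensional throat has them.

\item Croke and Kleiner\cite{CK} proved that a closed manifold with a parallel vector field is determined by its entire geodesic flow. That includes the trapped rays, which no outside camera can sample.
\end{itemize}

We know of no earlier theorem that determines a three-dimensional cylindrical throat from outside without assuming its symmetry. The difficulty is that a rival geometry may trap a set of rays of positive measure, so its volume cannot be read off from the rays that get through.

\subsection{The origins of the methods}

The coordinates of Sec.~\ref{sec:flash} and the first-order formula of Sec.~\ref{sec:first} follow Refs.~\onlinecite{CH} and \onlinecite{CK}. The capacitance bound combines that formula with the classical length--area method.\cite{Ahlfors} The third-order calculation uses Dragt's Lie series.\cite{Dragt}

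The idea of giving an aberration a definite sign by writing it as a sum of squares is Scherzer's, for round electron lenses. So is the idea of defeating that sign with astigmatic elements.\cite{Scherzer} A related sign obstructs high-order splitting formulas with positive coefficients.\cite{Suzuki} The new ingredient here is an identity, Eq.~(\ref{eq:main}), that needs no symmetry and is exact in the size of the deformation.

\subsection{Overview of this paper}

Section~\ref{sec:metrics} describes the metrics, and Sec.~\ref{sec:map} the map. In Sec.~\ref{sec:cap} we determine the whole wormhole from its pictures and its capacitance. In Sec.~\ref{sec:throat} we determine the throat from light alone, and in Sec.~\ref{sec:fake} we construct throats that show the limits of that result. Section~\ref{sec:concl} says what remains open. The Appendix contains the third-order calculation. We set $c=1$.

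\section{Spacetime Metrics With and Without Symmetry}
\label{sec:metrics}

\subsection{The Dneg wormhole}

The Dneg metric\cite{James} is
\begin{equation}
ds^2=-dt^2+d\ell^2+r(\ell)^2d\Omega^2 .
\end{equation}
In the \emph{throat} $|\ell|\le a$ the radius is $r=\rho$. Outside it,
\begin{equation}
r=\rho+\mathcal M\left[x\arctan x-\tfrac12\ln(1+x^2)\right],
\end{equation}
with $x=2(|\ell|-a)/\pi\mathcal M$. The parameters $\rho$, $a$ and $\mathcal M$ are positive. The slope $dr/d\ell$ is continuous, and it is nonzero outside the throat.

\subsection{A wormhole with an unknown interior}

Choose any $R\ge a$ and cut out the region $|\ell|\le R$. Its boundary consists of a near sphere $S_-$ and a far sphere $S_+$. In its place glue any compact connected Riemannian three-manifold $(\mathcal U,g)$ whose boundary is these two round spheres. The spacetime metric there is $-dt^2+g$, so light follows geodesics of $g$. We assume nothing about the symmetry or topology of $\mathcal U$, or about the rays it traps.

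We take $g$ to be smooth, with one allowance that admits the Dneg metric itself. Its second derivatives may jump across finitely many disjoint closed interior surfaces, which the rays entering radially through $S_-$ cross transversally.

For a static wormhole with gravity, read $g$ as the optical metric, the spatial metric divided by $-g_{tt}$. Light rays and Maxwell's equations are conformally invariant, so this is all that our measurements can detect.

\section{Mapping a Camera's Sky Through an Asymmetric Wormhole}
\label{sec:map}

\subsection{Foundations for the map}

Place cameras at all points $q$ of a sphere in the near exterior. Label a pixel by the angular momentum $p=(p_\theta,p_\phi)$ of the unit-speed ray traced inward from it. Its norm $B=|p|$ on the unit sphere is the impact parameter, and $B=0$ is the center of the mouth.

By the \emph{pictures} we mean the map that gives, for each $(q,p)$, the celestial sphere that the ray reaches and the point $Q(q,p)$ where it arrives. Cameras in the far exterior are treated in the same way. In a spherical wormhole, $Q$ lies on the great circle through $q$ in the direction $p$, at the angle
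\begin{equation}
\Theta(B)=\int_{\rm ray}\frac{B\,|d\ell|}{r\sqrt{r^2-B^2}} .
\label{eq:Theta}
\end{equation}
In the Dneg wormhole the ray goes through exactly when $B<\rho$.

We say that the pictures \emph{agree through order} $n$ if, for every near camera, $Q-Q_{\rm Dneg}=O(B^{n+1})$.

\subsection{Coordinates built from a flash}
\label{sec:flash}

We say that the wormhole \emph{passes the flash test} if every ray entering $S_-$ radially leaves $\mathcal U$ through $S_+$ after the same time $L$. Physically, a spherical flash comes out spherical.

Suppose that it does, and that the pictures agree through order zero. A shortest curve from $S_-$ to $S_+$ is a geodesic perpendicular to both, so it is one of these rays. Hence $L$ is the distance between the spheres, and \emph{all} the radial rays are shortest curves. They therefore meet $S_+$ perpendicularly, and they neither cross nor focus before reaching it.

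The zeroth-order pictures say that the ray entering at $q$ leaves at $q$, so there is no crossing or focusing on $S_+$ either. The radial rays thus fill an open and closed subset of $\mathcal U$, which must be all of it. So $\mathcal U$ is $[0,L]\times S^2$, with
\begin{equation}
g=d\ell^2+g_\ell(q),\qquad 0\le\ell\le L .
\end{equation}
From now on $\ell$ is measured from $S_-$, and a prime means $\partial/\partial\ell$.

In an orthonormal frame of the unit sphere, write
\begin{equation}
h\equiv g_\ell^{-1}=s\,\mathbf 1+\chi ,
\end{equation}
with $\chi$ traceless. We identify a traceless symmetric tensor with the complex number $\chi_{11}+i\chi_{12}$, so the eigenvalues of $h$ are $s\pm|\chi|$. A spherical metric has $s=1/r^2$ and $\chi=0$.

We call $|\chi|/s$ the \emph{ellipticity}. A thin radial beam that starts out circular has axis ratio $\sqrt{(s+|\chi|)/(s-|\chi|)}$.

\subsection{The map to first order}
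\label{sec:first}

Let $E(\ell)$ be the matrix of Jacobi fields of the radial rays in a parallel frame. Then $g_\ell=E^TE$, and $E^TE'$ is symmetric. A neighboring ray has Jacobi field $E\,\delta q$. The Wronskian
\[
E^T(E\,\delta q)'-E'^TE\,\delta q=g_\ell\,\delta q'
\]
is constant and equals $p$. So the ray's angular displacement across $\mathcal U$ is $\int h\,p\,d\ell$ to first order.

The exteriors contribute the same displacement as in the Dneg wormhole. The pictures therefore agree through first order exactly when
\begin{equation}
\int_0^L h\,d\ell=m_1\mathbf 1\quad\text{for all }q .
\label{eq:first}
\end{equation}
Here $m_1$ is the Dneg value of $\int d\ell/r^2$ over the region we cut out.

\subsection{The map to third order}

Now let $R=a$, so that only the throat is unknown and $m_1=2a/\rho^2$. Assume that $g$ is smooth, that the flash test is passed, and that the pictures agree through second order.

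Take the component of $Q-Q_{\rm Dneg}$ along $p$, and average it over all cameras and all directions of $p$. The result has the form
\begin{equation}
\tfrac12\Delta\,B^3+O(B^4).
\label{eq:Delta}
\end{equation}
This defines one observable number $\Delta$, the excess \emph{mean spherical aberration}.

To express $\Delta$ in terms of the metric, put $s_0=m_1/L$ and
\begin{equation}
k(\ell)=\int_0^\ell(h-s_0\mathbf 1)\,d\ell=\sigma\mathbf 1+\tau ,
\end{equation}
with $\tau$ traceless. By Eq.~(\ref{eq:first}), $k$ vanishes at both ends. Let $\eth=\nabla_1+i\nabla_2$ be the spin-raising derivative on the unit sphere,\cite{NP} and set
\begin{equation}
\alpha=\eth\sigma,\qquad\beta=\bar\eth\tau,\qquad\gamma=\eth\tau .
\end{equation}
Angle brackets denote the average over the sphere. The Appendix proves that, for every constant $\nu$,
\begin{align}
\Delta+\frac{2a}{\rho^4}-\frac{m_1^2}{L}
=\int_0^L\Big\langle&(s-s_0)^2+\tfrac12|\chi|^2\nonumber\\
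&+\mathcal Q_\nu-2\nu s|\tau|^2\Big\rangle d\ell ,
\label{eq:main}
\end{align}
where
\begin{align}
\mathcal Q_\nu={}&s\Big[3|\alpha|^2+3\re\alpha\bar\beta+\tfrac{3+2\nu}4|\beta|^2+\tfrac{3-2\nu}4|\gamma|^2\Big]\nonumber\\
&+\re\Big(\bar\chi\big[3\alpha^2+(3-\nu)\alpha\beta+\nu\gamma\bar\alpha+\tfrac32\gamma\bar\beta\big]\Big).
\label{eq:Q}
\end{align}
No smallness of $h-s_0\mathbf 1$ or of its derivatives is assumed.

\section{What the Pictures and the Capacitance Reveal}
\label{sec:cap}

Line $S_-$ and $S_+$ with conductors, and measure the charge per unit voltage carried by the field threading the wormhole. In Gaussian units this capacitance is
\begin{equation}
\mathcal C=\frac1{4\pi}\min_u\int_{\mathcal U}|\nabla u|^2dV ,
\end{equation}
where $u=0$ on $S_-$ and $u=1$ on $S_+$. A spherical metric has $1/\mathcal C=\int d\ell/r^2$, so $\mathcal C_{\rm Dneg}=1/m_1$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $R\ge a$ be arbitrary. If the cameras on both sides record the Dneg pictures, then $\mathcal C\ge\mathcal C_{\rm Dneg}$. Equality holds if and only if the wormhole is isometric to the Dneg wormhole, by an isometry that fixes the exteriors.}
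\medskip

The proof takes three steps.

\subsection{The pictures imply the flash test}

For $B<\rho$, let $P$ be the angular momentum with which the ray $(q,p)$ reaches the far celestial sphere. The map $(q,p)\mapsto(Q,P)$ is canonical. With our regularity it is locally Lipschitz and preserves the symplectic form almost everywhere, which is enough.

For the Dneg wormhole the corresponding map $(q,p)\mapsto(Q,P_0)$ is a diffeomorphism of the region $B<\rho$ onto itself. It has the same $Q$, by hypothesis. Hence $d(P-P_0)_i\wedge dQ^i=0$, so $P-P_0$ is independent of $P_0$. Write $P=P_0+w(Q)$.

The far cameras see through the wormhole only for $|P|<\rho$. The translation by $w(Q)$ therefore carries the disk $|P_0|<\rho$ into itself, so $w=0$.

Radial rays thus emerge radially. By the first variation formula they all take the same time, and Secs.~\ref{sec:flash} and \ref{sec:first} apply.

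\subsection{The capacitance forces spherical symmetry}

The volume element is $dV=d\ell\,d\Omega/\omega$, where
\begin{equation}
\omega=\sqrt{\det h}=\sqrt{s^2-|\chi|^2}\le s .
\end{equation}
The trace of Eq.~(\ref{eq:first}) gives $\int s\,d\ell=m_1$ along each radial ray. By the Cauchy--Schwarz inequality,
\begin{equation}
1=\Big(\int u'd\ell\Big)^2\le\int\omega\,d\ell\int\frac{u'^2}{\omega}d\ell\le m_1\int\frac{u'^2}{\omega}d\ell .
\label{eq:CS}
\end{equation}
Averaging over $q$ and using $|\nabla u|^2\ge u'^2$ gives $\mathcal C\ge1/m_1$.

Suppose that equality holds, and let $u$ be the minimizer. Then $u$ has no angular gradient, so it depends only on $\ell$. Equality in the last step of Eq.~(\ref{eq:CS}) gives $\chi=0$. Equality in the Cauchy--Schwarz step gives $s=m_1u'$, so $s$ also depends only on $\ell$. Hence
\begin{equation}
g=d\ell^2+\tilde r(\ell)^2d\Omega^2 .
\end{equation}
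The Jacobi equation shows that $\tilde r$ is continuously differentiable.

\subsection{The pictures fix the profile}

What is left is a version of the classical spherical problem.\cite{Herglotz,Gerver} Expand Eq.~(\ref{eq:Theta}) for small $B$. The coefficient of $B^{2n-1}$ is a positive multiple of $\int d\ell/r^{2n}$. So $\tilde r$ and $r$ give the same integrals over the unknown region for all $n\ge1$.

By the Weierstrass approximation theorem, the two profiles then spend the same length of $\ell$ in every interval of radii. If $R=a$, this already says that $\tilde r=\rho$ and $L=2a$.

If $R>a$, it says that $\tilde r$ ranges from $\rho$ to the radius $r_R$ of $S_\pm$. Also, $\tilde r$ has no critical value $r_*>\rho$. If it had one, the length of $\{|\tilde r-r_*|<\epsilon\}$, divided by $\epsilon$, would diverge as $\epsilon\to0$. For the Dneg profile that ratio stays bounded.

In particular $\tilde r$ has no interior maximum above $\rho$. So it consists of two strictly monotone flares, separated by a cylinder of radius $\rho$ and length $2a$. Let $v_\pm(r)=|d\ell/dr|$ on the flares, and let $v$ be the Dneg value. We have shown that $v_-+v_+=2v$.

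A near camera's ray with $\rho<B<r_R$ turns around in the near flare. Its angle $\Theta$ exceeds the Dneg angle by
\begin{equation}
2B\int_B^{r_R}\frac{(v_--v)\,dr}{r\sqrt{r^2-B^2}} .
\end{equation}
Since the pictures agree, this is a multiple of $2\pi$. It is continuous in $B$ and tends to zero as $B\to r_R$, so it vanishes. Abel inversion gives $v_-=v$, and then $v_+=v$. This proves Theorem 1.

The same proof applies to the Ellis wormhole, $r=\sqrt{\rho^2+\ell^2}$, whose cylinder has zero length. It does not apply to every spherical wormhole. Sliding a bulge along a cylindrical throat changes neither the pictures\cite{Croke} nor the capacitance.

\section{\emph{Interstellar}'s Throat From Light Alone}
\label{sec:throat}

We now give up the capacitance and all but the center of each picture. We take the exteriors as known and ask about the throat, the part that convex-foliation methods cannot reach.

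\medskip\noindent\textbf{Theorem 2.} \emph{Let $R=a$ and let $g$ be smooth. Suppose that the wormhole passes the flash test in time $L$, and that the pictures agree through second order. Suppose also that the ellipticity is everywhere at most $\mu$, where}
\begin{equation}
0<\mu\le\tfrac12,\qquad4\mu aL\le\rho^2 .
\label{eq:mu}
\end{equation}
\emph{Then}
\begin{align}
&\Delta+\frac{2a}{\rho^4}\Big(1-\frac{2a}L\Big)\nonumber\\
&\quad\ge\int_0^L\av{(s-s_0)^2+\Big(\frac12-\frac{2\mu aL}{\rho^2}\Big)|\chi|^2}d\ell\ge0 .
\label{eq:stab}
\end{align}
\emph{The left side vanishes only for the Dneg throat. In particular, $L=2a$ and $\Delta=0$ together force the throat to be the Dneg cylinder.}

\subsection{Proof of the inequality}

Take $\nu=2\mu$ in Eq.~(\ref{eq:main}), whose left side equals that of Eq.~(\ref{eq:stab}). The last part of the Appendix shows that $\mathcal Q_{2\mu}$ is positive definite in $(\alpha,\beta,\gamma)$ when $|\chi|\le\mu s$ and $0<\mu\le\frac12$.

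It remains to control the negative term. Since $\tau'=\chi$ and $\tau$ vanishes at both ends,
\begin{equation}
|\tau|^2\le\Big(\frac12\int_0^L|\chi|\,d\ell\Big)^2\le\frac L4\int_0^L|\chi|^2d\ell .
\end{equation}
Together with $\int s\,d\ell=m_1$, this gives, on each radial ray,
\begin{equation}
4\mu\int_0^Ls|\tau|^2d\ell\le\mu m_1L\int_0^L|\chi|^2d\ell .
\end{equation}
Inserting $m_1=2a/\rho^2$ proves Eq.~(\ref{eq:stab}).

If the left side vanishes, then $s=s_0$ and $\alpha=\beta=\gamma=0$. Equation~(\ref{eq:div}) below then gives $\tau=0$, so $\chi=0$. At the mouth $s=1/\rho^2$. Hence $s_0=1/\rho^2$ and $L=2a$, and the throat is the Dneg cylinder.

\subsection{The movie's parameters}

The movie's throat has $2a=0.01\rho$.\cite{James} With $L=2a$ we may take $\mu=\frac12$, which allows beams to reach axis ratio $\sqrt3$. Their areas may change by any factor, and no bound is placed on the curvature. Equation~(\ref{eq:stab}) gives
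\begin{equation}
\int_0^{2a}\av{(s-\rho^{-2})^2+0.49\,|\chi|^2}d\ell\le\Delta .
\end{equation}
So a single third-order coefficient bounds the mean square departure of the whole three-dimensional metric from the cylinder.

The same value $\mu=\frac12$ works for every throat with $L=2a\le\rho$. For longer throats, $\mu=\rho^2/8a^2$ works.

If the crossing time differs from $2a$, the theorem still has content. Under its hypotheses, a throat with $\Delta=0$ has $L\ge2a$, and only the Dneg throat attains equality.

\subsection{The two-dimensional analog}

If the cross sections are circles, $h$ and $k$ are scalars and there is no ellipticity. The calculation in the Appendix then replaces the integrand of Eq.~(\ref{eq:main}) by
\begin{equation}
(h-s_0)^2+5h\,(\partial_qk)^2 .
\label{eq:2d}
\end{equation}
A flat cylinder is therefore determined, with no proviso, by the length of its normal rays and the third-order expansion of the ray map about them. This strengthens the flat-cylinder theorem of Croke and Herreros,\cite{CH} which assumes the lens data of all rays.

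\section{Throats That Imitate the Cylinder}
\label{sec:fake}

In three dimensions the bound on the ellipticity cannot be dropped.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $1/\sqrt2<\mu<1$.}

\emph{(i) For every $a$ and $\rho$ there is a smooth nonspherical throat, with ellipticity below $\mu$, that passes the flash test with $L=2a$, has pictures agreeing through second order, and has $\Delta=0$.}

\emph{(ii) For all sufficiently large $a/\rho$, it can be chosen so that the pictures agree through third order.}
\medskip

The ellipticity $1/\sqrt2$ corresponds to axis ratio $1+\sqrt2$. For short throats, the best possible constant in Theorem 2 thus lies between $1/2$ and $1/\sqrt2$.

\subsection{Canceling the mean aberration}

Set $\rho=1$. By a \emph{segment} we mean a metric with $h=\mathbf 1+k'>0$, where $k$ vanishes near both ends of an $\ell$ interval. Segments can be joined smoothly to each other and to pieces of cylinder. The result passes the flash test and satisfies Eq.~(\ref{eq:first}).

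By Eq.~(\ref{eq:main}) with $\nu=1$, a segment contributes $X+Y$ to $\Delta$, where
\begin{align}
X&=\int\av{(s-1)^2+\tfrac12|\chi|^2}d\ell ,\nonumber\\
Y&=\int\av{\mathcal Q_1-2s|\tau|^2}d\ell .
\end{align}
We first make $Y$ negative. Equation~(\ref{eq:Q}) gives
\begin{equation}
\mathcal Q_1=3(s+\chi_{11}+\chi_{12})
\label{eq:rankone}
\end{equation}
when $\alpha=1$ and $\beta=\gamma=-1+i$. This can be negative once $|\chi|>s/\sqrt2$.

Fix $x$ between $1/\sqrt2$ and $\mu$. Choose a smooth function $\varphi$ on the sphere and a small disk on which $\nabla\varphi\neq0$. On that disk use the frame whose first axis points along $\nabla\varphi$. Then choose:
\begin{itemize}
\item a smooth traceless tensor field $\chi_0$ with $|\chi_0|\le x$, equal to $-x(1+i)/\sqrt2$ on the disk;
\item a tensor field $k_0$ with $(\sigma,\tau)=c(q)\,(1,-1+i)$, where $c$ is a nonzero smooth bump in the disk;
\item nonzero smooth functions $f_1,f_2$ with compact support in $(0,1)$, such that $|f_1'|\le1$ everywhere and $f_1'=1$ on the support of $f_2$.
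\end{itemize}
Put
\begin{equation}
k=f_1(\ell)\chi_0+\frac\epsilon\lambda f_2(\ell)\cos(\lambda\varphi)\,k_0 .
\label{eq:wiggle}
\end{equation}

Let $\lambda\to\infty$ with $\epsilon$ fixed. Then $h\to\mathbf 1+f_1'\chi_0$ uniformly. So $h$ is eventually positive with ellipticity below $\mu$, and $X$ tends to a positive limit independent of $\epsilon$.

Up to $O(1/\lambda)$, the second term of Eq.~(\ref{eq:wiggle}) contributes to $(\alpha,\beta,\gamma)$ the amount
\[
-\epsilon f_2\,c\,|\nabla\varphi|\sin(\lambda\varphi)\,(1,-1+i,-1+i).
\]
By the Riemann--Lebesgue lemma, the cross terms in $Y$ tend to zero and $\sin^2$ averages to $\frac12$. Equation~(\ref{eq:rankone}) then gives
\begin{equation}
Y\to Y_0-\tfrac32(\sqrt2x-1)\,\epsilon^2\int f_2^2\,d\ell\av{c^2|\nabla\varphi|^2},
\end{equation}
with $Y_0$ independent of $\epsilon$. Taking first $\epsilon$ and then $\lambda$ large, we get $Y<0$ with $X/|Y|$ as small as we please.

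These strict inequalities persist if we approximate $\chi_0$ and $\cos(\lambda\varphi)k_0$, in the $C^1$ norm, by finite sums of tensor spherical harmonics. We do so.

Next, append the mirror image $k(2-\ell)=-k(\ell)$. This doubles $X$ and $Y$. It also makes the quantity $G_3$ of Eq.~(\ref{eq:G}) odd about $\ell=1$. Its integral $W_3$ then vanishes, which is the condition for agreement through second order.

Finally, stretch the segment by replacing $k(\ell)$ with $\Lambda k(\ell/\Lambda)$. The values of $h$ are unchanged, and the contribution to $\Delta$ becomes $\Lambda X+\Lambda^3Y$. This vanishes for $\Lambda=\sqrt{X/|Y|}$. The resulting segment is as short as we please, so we can pad it with cylinder to any length $2a$. It has $\chi\neq0$, so it is not spherical. This proves part (i).

\subsection{Canceling the aberration for every camera}

By Eq.~(\ref{eq:error}), the remaining third-order error of this segment is generated by a quartic $F_4(q,p)$ whose mean over the unit circle bundle of the sphere is zero. Because we used finitely many harmonics, $F_4$ lies in a finite-dimensional space that rotations preserve. Rotations act transitively on that bundle, so the average of $F_4$ over the rotation group is zero.

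We use a theorem of Seymour and Zaslavsky.\cite{SZ} Take a path-connected space with a finite measure of full support, and a continuous integrable map from it to $\mathbb R^N$. Then the mean of the map equals its unweighted average over some finite list of points.

Applied to the rotation group, this gives finitely many rotated copies of $F_4$ whose sum is zero. Join the corresponding rotated segments end to end. By Eq.~(\ref{eq:error}) their error generators add, to this order, and so cancel. Padding with cylinder proves part (ii).

\section{Conclusion}
\label{sec:concl}

With no symmetry assumed, the Dneg wormhole is determined by its pictures and its capacitance. Under an explicit bound on beam ellipticity, its throat is determined, stably, by a flash and the central third-order part of the pictures. Without such a bound, third-order data are not enough.

We have not decided whether the complete pictures and travel times suffice with neither the capacitance nor an ellipticity bound. A throat that defeated those data would have capacitance strictly above the Dneg value, by Theorem 1. It would also have to violate the ellipticity bound of Theorem 2.

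\appendix*
\section{The Ray-Induced Map to Third Order}

\subsection{The ray equations}

With $\ell$ as the evolution parameter, rays near the radial ones obey Hamilton's equations with
\begin{equation}
H=1-\sqrt{1-2A}=A+\tfrac12A^2+O(B^6),
\end{equation}
where $A=\frac12h(p,p)$. Also put $A_0=\frac12s_0B^2$ and $K=\frac12k(p,p)$. Then $K'=A-A_0$, and $K$ vanishes at $\ell=0$ and $\ell=L$.

Write $\partial^i=\partial/\partial p_i$. Let the unit sphere's covariant derivative $\nabla_i$ act on the tensor coefficients of polynomials in $p$. Our Poisson bracket is
\begin{equation}
\{F,G\}=\partial^iF\,\nabla_iG-\nabla_iF\,\partial^iG ,
\end{equation}
and $\ad F=\{F,\cdot\}$. If $F$ has degree $j$ in $p$, then $\ad F$ raises degree by $j-1$. We work with Taylor series in $p$. The sign $\simeq$ means equality up to operators that raise degree by four or more.

Let $U(\ell)$ send a function of $(q,p)$ to its value on the ray at distance $\ell$, regarded as a function of the initial data. Then $U'=U\ad H$. Define $V$ by $U=Ve^{\ell\ad A_0}e^{\ad K}$. Differentiating shows that $V^{-1}V'=\ad G$, with
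\[
G=e^{\ell\ad A_0}\Big[e^{\ad K}H-\sum_{n\ge0}\frac{(\ad K)^nK'}{(n+1)!}-A_0\Big].
\]
The quadratic terms in the bracket cancel. Its cubic and quartic terms are
\begin{align}
G_3&=\{K,A_0\}+\tfrac12\{K,K'\},\label{eq:G}\\
G_4&=\tfrac12A^2+\tfrac12\{K,\{K,A_0\}\}+\tfrac13\{K,\{K,K'\}\}.\nonumber
\end{align}
Therefore
\begin{equation}
U(L)\simeq[1+\ad(W_3+W_4)]\,e^{L\ad A_0},
\end{equation}
where
\[
W_3=\int_0^LG_3\,d\ell,\qquad W_4=\int_0^L\big(G_4+\ell\{A_0,G_3\}\big)d\ell .
\]

The Dneg throat has the same $LA_0$, and it has $W_3=0$ and $W_4=aB^4/4\rho^4$. So
\begin{equation}
U(L)\simeq[1+\ad(W_3+F_4)]\,U_{\rm Dneg},
\label{eq:error}
\end{equation}
with $F_4=W_4-aB^4/4\rho^4$.

Propagation through each exterior is the identity plus operators that raise degree. Applying the full map to a function of $q$, we see that the pictures agree through second order exactly when $W_3=0$. In that case
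\[
Q^i-Q^i_{\rm Dneg}=\partial^iF_4+O(B^4).
\]
By Euler's identity, the component of this along $p$ is $4F_4/B$ to leading order.

For functions of $p$, let $\av{\cdot}$ include the average over the circle $B=1$. Averages of divergences $\nabla_i(\cdots)^i$ vanish, and $\{A_0,G_3\}=s_0\nabla_i(p^iG_3)$ is one. Comparison with Eq.~(\ref{eq:Delta}) gives
\begin{equation}
\Delta+\frac{2a}{\rho^4}=8\int_0^L\av{G_4}d\ell .
\label{eq:DG}
\end{equation}

\subsection{Averaging the double brackets}

Let $C$ be any quadratic in $p$, and put $D=\nabla_i\partial^iK$. Below, each derivative acts only on the symbol that follows it. Define
\begin{align*}
I_1&=\av{D\,\partial^jC\,\nabla_jK},& I_2&=\av{\partial^i\partial^jC\,\nabla_iK\,\nabla_jK},\\
I_3&=\av{\partial^iC\,\nabla_i\partial^jK\,\nabla_jK},& T_1&=\av{D\,\partial^jK\,\nabla_jC},\\
T_2&=\av{\partial^i\partial^jK\,\nabla_iK\,\nabla_jC},& T_3&=\av{\partial^jK\,\nabla_iK\,\nabla_j\partial^iC},\\
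T_4&=\av{\partial^jK\,\nabla_jK\,\nabla_i\partial^iC},& Z&=\av{\partial^iC\,\partial^jK\,[\nabla_i,\nabla_j]K}.
\end{align*}
Integration by parts gives $\av{\{K,F\}}=-\av{DF+\nabla_iK\,\partial^iF}$ for any $F$. With $F=\{K,C\}$ this becomes
\[
\av{\{K,\{K,C\}\}}=I_1+I_2+I_3-T_1-T_2-T_3 .
\]

To remove the derivatives of $C$, introduce
\[
\mathcal E(K)=\av{D\,\partial^jK\,\nabla_jK+\tfrac12\partial^i\partial^jK\,\nabla_iK\,\nabla_jK}.
\]
Its derivative in the direction $C$ is
\[
\delta\mathcal E[C]=I_1+\tfrac12I_2+T_1+T_2+T_4 .
\]
Moving $\nabla$ off $C$ in $T_3$ and $T_4$ gives $T_3-T_4=I_3-I_1+Z$. With $N=I_1+\frac12I_2$, these three relations combine into
\begin{equation}
\av{\{K,\{K,C\}\}}=3N(C)-Z(C)-\delta\mathcal E[C].
\end{equation}

For $C=A_0$ all the $T_i$ vanish, so $\delta\mathcal E=N$. For $C=K'$ we have $\delta\mathcal E=\mathcal E'$. Since $N$ is linear in $C$ and $A_0+K'=A$,
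\begin{equation}
\av{G_4}=\tfrac12\av{A^2}+N(A)-\tfrac12Z(A_0)-\tfrac13Z(K')-\tfrac13\mathcal E'.
\label{eq:G4av}
\end{equation}
The last term integrates to zero.

So far the dimension has played no role. On a circle, $Z=0$ and $8N(A)=5\av{h(\partial_qk)^2}$, which gives Eq.~(\ref{eq:2d}).

\subsection{Evaluating the average on the sphere}

Represent tangent vectors by complex numbers. For $|p|=1$,
\begin{gather*}
\partial A=sp+\chi\bar p,\qquad D=\re[(\alpha+\beta)\bar p],\\
\nabla K=\tfrac12\alpha+\tfrac14(\bar\beta p^2+\gamma\bar p^2).
\end{gather*}
Averaging over the phase of $p$ gives $4\av{A^2}=\av{s^2+\frac12|\chi|^2}$ and
\begin{align*}
8I_1(A)=\big\langle&s(2|\alpha|^2+3\re\alpha\bar\beta+|\beta|^2)\\
&+\re\big(\bar\chi[2\alpha(\alpha+\beta)+\gamma(\bar\alpha+\bar\beta)]\big)\big\rangle,\\
4I_2(A)=\big\langle&s(|\alpha|^2+\tfrac14|\beta|^2+\tfrac14|\gamma|^2)\\
&+\re\big(\bar\chi[\alpha^2+\tfrac12\gamma\bar\beta]\big)\big\rangle .
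\end{align*}
Their sum is $8N(A)=\av{\mathcal Q_1}$.

On the unit sphere, $[\nabla_i,\nabla_j]K=p_i(kp)_j-p_j(kp)_i$. It follows that
\[
Z(A_0)=\tfrac12s_0\av{|\tau|^2},\quad Z(K')=\tfrac12\av{\sigma'|\tau|^2-\sigma\re\bar\chi\tau}.
\]
Since $2\re\bar\chi\tau=(|\tau|^2)'$, integration by parts gives
\[
\int Z(K')\,d\ell=\tfrac34\int\av{\sigma'|\tau|^2}d\ell .
\]
Now $s_0+\sigma'=s$, so the $Z$ terms contribute $-2\int\av{s|\tau|^2}d\ell$ to Eq.~(\ref{eq:DG}). Also $\int s^2d\ell=\int(s-s_0)^2d\ell+m_1^2/L$. This proves Eq.~(\ref{eq:main}) for $\nu=1$.

For other $\nu$ we use the commutator $(\bar\eth\eth-\eth\bar\eth)\tau=4\tau$. It shows that
\begin{equation}
\Pi\equiv|\beta|^2-|\gamma|^2-4|\tau|^2=\re\big[\eth(\bar\tau\beta)-\bar\eth(\bar\tau\gamma)\big],
\label{eq:div}
\end{equation}
so $\av\Pi=0$ at every $\ell$. Hence
\[
\int\av{s\Pi}d\ell=\int\av{\sigma'\Pi}d\ell=-\int\av{\sigma\Pi'}d\ell .
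\]
Here $\Pi'=2\re(\beta\,\eth\bar\chi-\gamma\,\bar\eth\bar\chi-4\tau\bar\chi)$. Integrating by parts on the sphere, and using the commutator once more, gives
\begin{equation}
\int_0^L\av{s\Pi+2\re\big(\bar\chi[\gamma\bar\alpha-\alpha\beta]\big)}d\ell=0 .
\end{equation}
Adding $(\nu-1)/2$ times this identity to the case $\nu=1$ proves Eq.~(\ref{eq:main}) in general.

\subsection{The sign of the quadratic form}

At a given point, rotate the frame so that $\chi=xs$ with $0\le x\le\mu$. Put $\eta=\alpha+\beta/2$. Then $4\mathcal Q_\nu/s$ is the sum of $\Phi_x$, evaluated on the real parts of $(\eta,\gamma,\beta)$, and $\Phi_{-x}$, evaluated on the imaginary parts of $(\eta,-\gamma,\beta)$. Here
\begin{align*}
\Phi_x={}&12(1+x)\eta^2+4x\nu\,\eta(\gamma-\beta)+(3-2\nu)\gamma^2\\
&+2x(3-\nu)\gamma\beta+[2\nu(1+x)-3x]\beta^2 .
\end{align*}
This is affine in $x$, so it suffices to prove positivity at $x=\pm\mu$.

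Take $\nu=2\mu$ with $0<\mu\le\frac12$. The first two leading minors are $12(1\pm\mu)$ and $12(1\pm\mu)(3-4\mu)-16\mu^4$, and both are positive. The determinants, for $x=\mu$ and $x=-\mu$ respectively, are
\begin{gather*}
12\mu(1+\mu)\,(3-\mu-4\mu^2-8\mu^3),\\
12\mu(1-\mu)\,(21-49\mu+28\mu^2-8\mu^3).
\end{gather*}
Both cubics decrease on $[0,\frac12]$, and at $\mu=\frac12$ they equal $\frac12$ and $\frac52$. By Sylvester's criterion, $\mathcal Q_{2\mu}$ is positive definite.

\end{document}
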